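\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{E^{\alpha,p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{\|#1\|_*}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Stationary Points of O'Hara's Knot Energies\\ in the Degenerate Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stationary points of O'Hara's energies $\E$ for $p>1$ in the whole range $2\le\alpha p<2p+1$. We first show that their curvature is square integrable. We then prove that they are twice differentiable outside a set of explicitly bounded Hausdorff dimension, and smooth on an open dense set. For $\alpha\le1$ and for $\alpha\ge2$ they are of class $C^2$, and analytic if the curvature has no zeros. If $\alpha\le1$ and $p$ is an integer they are always analytic; this covers the scale-invariant energies with integer $p\ge2$. For $\alpha\ge2$ a bounded first variation already implies $C^2$-regularity, and an example shows that this fails for $\alpha$ slightly below $2$ and large $p$.
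\end{abstract}

\tableofcontents

\section{Introduction}

A knot energy penalizes curves whose strands come close to each other. By decreasing such an energy one hopes to arrive at a well-balanced representative of a given knot class. The first analytic question about this representative is how smooth it is.

We address this question for the family introduced by O'Hara \cite{OH1,OH2},
\[
 \E(\gamma)=\iint_{(\R/\Z)^2}\left(\frac1{|\gamma(x)-\gamma(y)|^\alpha}-\frac1{d_\gamma(x,y)^\alpha}\right)^p|\gamma'(x)||\gamma'(y)|\dd x\dd y ,
\]
where $d_\gamma$ is the distance along $\gamma$. For $2\le\alpha p<2p+1$ these energies are self-repulsive and finite on smooth embedded curves. They are scale-invariant if $\alpha p=2$. If $\alpha p>2$, every tame knot class contains a minimizer of prescribed length \cite{OH2}. The curves of finite energy were characterized by Blatt \cite{B}.

By a \emph{knot} we mean an injective Lipschitz curve $\gamma:\R/\Z\to\R^n$ that is parametrized by arc-length and has finite energy. It is \emph{stationary} if, for some $\lambda\in\R$,
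\begin{equation}\label{eq:stat}
 \delta\E(\gamma;\psi)+\lambda\int_{\R/\Z}\ip{\gamma',\psi'}=0\qquad\text{for all }\psi\in C^\infty(\R/\Z,\R^n).
\end{equation}
Local minimizers of fixed length have this property.

For $p=1$ the regularity theory is complete. After work of Freedman, He and Wang \cite{FHW}, He \cite{He} and Reiter \cite{R}, stationary knots were shown to be smooth by Blatt and Reiter \cite{BR} for $\alpha\in(2,3)$, and by Blatt, Reiter and Schikorra \cite{BRS1} for $\alpha=2$. Analyticity is due to Blatt and Vorderobermeier \cite{BV} and Vorderobermeier \cite{V}.

For $p>1$ the Euler--Lagrange equation is degenerate, and for this reason the results of \cite{BR} were not expected there to extend. Variational formulae can be found in \cite{KN}. The best regularity result we know of is \cite[Theorem I]{BRS2}: if $\alpha p=2$, every stationary knot in $\R^3$ is of class $C^{1,\sigma}$ for some $\sigma>0$. As explained in that paper, higher regularity leads to open questions on operators resembling the fractional $p$-Laplacian; see also \cite[Section 6]{MMS}. For $\alpha p>2$ we know of no result beyond what finite energy implies.

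Here we treat the whole degenerate range. Throughout the paper we assume
\[
 p>1,\qquad 2\le\alpha p<2p+1,\qquad\text{and }n=3\text{ if }\alpha p=2 .
\]
The last restriction serves only to quote \cite{BRS2}. Our first result holds for all these parameters. Put
\[
 d=\min\Big\{p\,(2-\alpha),\ \frac{p}{p-1}\,(\alpha-1)\Big\}\le1 .
\]

\begin{theorem}\label{thm:all}
Let $\gamma$ be a stationary knot. Then $\gamma\in H^2$, the tangent $\gamma'$ lies in the H\"older--Zygmund space $B^{\alpha/2}_{\infty,\infty}$, and $\gamma$ is $C^\infty$ on an open dense set. There is a set $\Sigma\subset\R/\Z$, empty if $d\le0$ and of Hausdorff measure $\mathscr H^d(\Sigma)=0$ otherwise, with the following properties.
\begin{enumerate}
\item[(i)] The curve is twice differentiable at every $x\notin\Sigma$. The set $\Omega=\{x\notin\Sigma:\gamma''(x)\ne0\}$ is open, and $\gamma$ is $C^2$ on $\Omega$ and $C^\infty$ on $\Omega\cap(\Omega+\frac12)$.
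\item[(ii)] If $\alpha<2-\frac1p$, then $\Sigma$ is closed and $\gamma''$ is locally H\"older continuous outside $\Sigma$. If in addition $p\in\N$, then $\gamma$ is $C^\infty$ outside $\Sigma\cup(\Sigma+\frac12)$.
\end{enumerate}
\end{theorem}

Antipodal points appear because $d_\gamma$ has a kink there. Note that $d\le0$ exactly if $\alpha\notin(1,2)$. In that case we obtain regularity everywhere.

\begin{theorem}\label{thm:main}
Let $\alpha\le1$ or $\alpha\ge2$, and let $\gamma$ be a stationary knot. Then $\gamma\in C^2(\R/\Z,\R^n)$. Moreover, $\gamma$ is real analytic in each of the following cases:
\begin{enumerate}
\item[(i)] the curvature of $\gamma$ has no zeros;
\item[(ii)] $\alpha\le1$ and $p\in\N$.
\end{enumerate}
In particular, stationary knots of the scale-invariant energy $E^{2/p,p}$ are $C^2$ for all real $p\ge2$ and analytic for all integers $p\ge2$.
\end{theorem}

One would like to remove the exceptional range $1<\alpha<2$. Our last result shows that a new phenomenon occurs there. We say that a knot has \emph{bounded first variation} if, for some $\lambda\in\R$, the left-hand side of \eqref{eq:stat} is bounded in modulus by $C\|\psi\|_{L^1}$.

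\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] If $\alpha\ge2$, every knot of bounded first variation is $C^2$.
\item[(ii)] Let $\tau\in(0,1)$ and $\alpha=2-\tau/p$. If $p$ is large enough, there is a planar knot of bounded first variation whose curvature is unbounded.
\end{enumerate}
\end{theorem}

The example comes from an exact singular solution of the leading-order equation, but it is not stationary. We do not know whether $\Sigma$ can be nonempty for a stationary closed knot. Apart from the integer cases above, we also leave open whether such a knot is smooth at a zero of its curvature.

As in \cite{BR,BRS2}, we express the energy through the oscillation of the unit tangent. What makes the whole range accessible is a sign: the zero-order coefficient of the equation, which may be read as the tension of the knot, is strictly positive. The general techniques we combine this with are known. Section~\ref{sec:H2} iterates difference quotients, as Brasco and Lindgren \cite{BL} do for the fractional $p$-Laplacian. Section~\ref{sec:C2} uses the blow-up method of partial regularity theory \cite{G}. Section~\ref{sec:smooth} rests on a linearization in the spirit of Bony \cite{Bo} and on Angenent's parameter trick \cite{A}.

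We end the introduction with some notation. Set
\[
 q=\alpha p,\qquad m=q+1-2p\in[3-2p,2).
\]
If $m>0$, it is the order of the linearized equation for $\gamma'$. We have $d=1-m$ for $m\ge0$ and $d=1+m/(p-1)$ for $m<0$. Further, $m\ge1$ means $\alpha\ge2$, and $m<0$ means $\alpha<2-\frac1p$, which forces $p>\frac32$.

Functions on $\R/\Z$ are viewed as periodic functions, and $\Delta_hf=f(\cdot+h)-f$. Intervals are written $I=[b,b+\ell]$ and $B_r=B_r(x)=[x-r,x+r]$, and $2I$ is the concentric interval of twice the length. Integrals with respect to $\mathrm dI=\mathrm db\dd\ell$ extend over $b\in\R/\Z$, $0<\ell<\frac12$ unless stated otherwise. We write $f_I$ for the mean of $f$ over $I$ and
\[
 \Cov_I(f,g)=\big(\ip{f-f_I,g-g_I}\big)_I,\qquad \Var_If=\Cov_I(f,f).
\]
The constants hidden in $\lesssim$ and $\approx$ may depend on $\alpha$, $p$ and $\gamma$. Standard facts on function spaces are collected in the appendix.

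\section{First variation}\label{sec:var}

In this section we write the Euler--Lagrange equation in terms of $T=\gamma'$. Let
\[
 V_I=\Var_IT=1-\frac{|\gamma(b+\ell)-\gamma(b)|^2}{\ell^2},\qquad F(t)=\big((1-t)^{-\alpha/2}-1\big)^p .
\]
Then $\E(\gamma)=2\int F(V_I)\ell^{-q}\dd I$. Since $F(t)\gtrsim t^p$, we have $[T]<\infty$, where
\[
 [f]^{2p}=\int(\Var_If)^p\,\ell^{-q}\dd I .
\]
We shall often use that
\begin{equation}\label{eq:mono}
 |I|\Var_If\le|I'|\Var_{I'}f\qquad\text{for }I\subset I'.
\end{equation}
For small $\ell$ this gives $\int(\Var_If)^p\dd b\lesssim\ell^{q-1}[f]^{2p}$. Telescoping the means over intervals of length $2^{-j}|h|$, we deduce
\begin{equation}\label{eq:nik}
 \|\Delta_hf\|_{L^{2p}}\lesssim|h|^{(q-1)/(2p)}[f].
\end{equation}
Hence $T$ is H\"older continuous if $q>2$. For $q=2$ we consider only stationary knots, and these have H\"older tangents by \cite{BRS2}. As $\gamma$ is injective, it follows that $\sup_IV_I<1$. On the range of $V_I$ we thus have $F\approx t^p$, $F'\approx t^{p-1}$ and $0\le F''\lesssim t^{p-2}$. Put $G(t)=tF'(t)+\frac q2F(t)$ and
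\begin{gather*}
 \mathrm d\nu=F'(V_I)\,\ell^{-q}\dd I,\\
 \mu(x)=\int_{I\ni x}\frac{G(V_I)}{\ell^{q+1}}\dd I-\frac12\int_0^{1/2}\frac{F(V_{[x,x+\ell]})+F(V_{[x-\ell,x]})}{\ell^q}\dd\ell-\frac\lambda4 .
\end{gather*}
Finite energy gives $\mu\in L^1$.

\begin{proposition}\label{prop:EL}
For smooth $\psi$ we have
\begin{equation}\label{eq:var}
 \tfrac14\Big(\delta\E(\gamma;\psi)+\lambda\int\ip{T,\psi'}\Big)=\int\Cov_I(T,\psi')\dd\nu-\int\mu\ip{T,\psi'}.
\end{equation}
If $\gamma$ has bounded first variation, there is a Lipschitz map $c:\R/\Z\to\R^n$ such that
\begin{equation}\label{eq:EL}
 \int\Cov_I(T,\varphi)\dd\nu=\int\ip{\mu T+c,\varphi}\qquad\text{for all bounded $\varphi$ with }[\varphi]<\infty.
\end{equation}
If $\gamma$ is stationary, then $c$ is constant and $\lambda=(q-2)\E(\gamma)\ge0$.
\end{proposition}

\begin{proof}
Let $\gamma_t=\gamma+t\psi$, with unit tangent $T_t$. Let $d_t$ be the intrinsic distance of the endpoints of $I$ and $V_I^t=1-|\gamma_t(b+\ell)-\gamma_t(b)|^2/d_t^2$. Then
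\[
 \E(\gamma_t)=2\int F(V^t_I)\,d_t^{-q}\,|\gamma_t'(b)||\gamma_t'(b+\ell)|\dd I .
\]
For $\ell\ge\frac14$ the integrand is uniformly Lipschitz in $t$ near $0$. For $\ell\le\frac14$,
\[
 V_I^t=\frac1{2d_t^2}\iint_{I^2}|T_t(x)-T_t(y)|^2|\gamma_t'(x)||\gamma_t'(y)|\dd x\dd y,
\]
so $V_I^t+|\partial_tV^t_I|\lesssim V_I+\ell^2$. Since $(V_I+\ell^2)^p\ell^{-q}$ is integrable, we may differentiate under the integral. With $\rho=\ip{T,\psi'}$ we have at $t=0$
\[
 \partial_t|\gamma_t'|=\rho,\qquad\partial_td_t=\ell\rho_I,\qquad\partial_tV_I^t=2\Cov_I(T,\psi')-2V_I\rho_I,
\]
and \eqref{eq:var} follows.

A bounded first variation vanishes on constants. So the left-hand side of \eqref{eq:var} equals $\int\ip{c,\psi'}$ for a periodic Lipschitz map $c$, which is constant in the stationary case. We add a constant to $c$ so that \eqref{eq:EL} holds for constant $\varphi$, and hence for all smooth $\varphi$. Mollification does not increase $[\varphi]$, and $\int\Var_I\varphi\dd\nu\lesssim[\varphi]^2$ by H\"older's inequality. The general case therefore follows by weak convergence. Finally, for constant $c$ the choice $\varphi=T$ gives the value of $\lambda$.
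\end{proof}

A direct computation shows that
\begin{equation}\label{eq:sign}
 F'-G=\tfrac q2F^{1-1/p}\approx F' .
\end{equation}
Consequently
\[
 \sigma_*:=\min_x\int_{I\ni x,\ \ell>1/4}(F'-G)(V_I)\,\ell^{-q-1}\dd I>0 .
\]
Indeed, the integral is continuous in $x$, and it can vanish only if $T$ is constant, which is impossible for a closed curve. In particular
\begin{equation}\label{eq:L2}
 \sigma_*\|f\|_{L^2}^2\le\int_{\ell>1/4}\big(\Var_If+|f_I|^2\big)\dd\nu .
\end{equation}

\section{Square integrability of the curvature}\label{sec:H2}

In this section and the next we assume that \emph{$\gamma$ is stationary, or that $m>0$ and $\gamma$ has bounded first variation}. Our first aim is to differentiate \eqref{eq:EL}.

\begin{proposition}\label{prop:H2}
We have $T\in H^1\cap B^{\alpha/2}_{\infty,\infty}$, and $v=T'$ satisfies $\int\Var_Iv\dd\nu<\infty$.
\end{proposition}

\begin{proof}
For small $h>0$ let $f^\pm=\Delta_{\pm h}T$ and $J(h)=\sum_\pm\int\Var_If^\pm\dd\nu$. Test \eqref{eq:EL} and its translate by $h$ with $f^+$, and subtract. With $\tilde T=T(\cdot+h)$ and $\tilde V_I=\Var_I\tilde T$ we have
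\begin{multline*}
 2F'(\tilde V_I)\Cov_I(\tilde T,f^+)-2F'(V_I)\Cov_I(T,f^+)\\
 =\big(F'(\tilde V_I)+F'(V_I)\big)\Var_If^++\big(F'(\tilde V_I)-F'(V_I)\big)(\tilde V_I-V_I),
\end{multline*}
and the last product is nonnegative. Moreover $2\ip{\tilde T,f^+}=-2\ip{T,f^+}=|f^+|^2$. Therefore
\[
 J(h)\le\sum_\pm\int\mu|f^\pm|^2+2\int\ip{\Delta_hc,f^+}.
\]
By the definition of $\mu$,
\begin{equation}\label{eq:mu}
 \int\mu|f|^2\le\int G(V_I)\big(\Var_If+|f_I|^2\big)\ell^{-q}\dd I-\frac\lambda4\|f\|^2_{L^2}.
\end{equation}
The variance term is absorbed by \eqref{eq:sign}. Suppose that $T\in C^{0,\theta}$. Since $f^+_I=\ell^{-1}\int_0^h\Delta_\ell T(b+t)\dd t$, and similarly for $f^-$, we have $|f_I^\pm|\lesssim h\max(h,\ell)^{\theta-1}$. With $e(r)=\int_{\ell\le r}V_I^p\ell^{-q}\dd I$ we arrive at
\begin{equation}\label{eq:J}
 J(h)\lesssim h^2\sum_{r=2^jh\le1,\ j\ge0}r^{2\theta-2}e(r)\ +\ \big\{h^2+\|f^+\|_{L^2}^2\big\}.
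\end{equation}
The term in braces is absent if $\gamma$ is stationary.

Call $a\in[0,2]$ admissible if $J(h)\lesssim h^a$. By H\"older's inequality $0$ is admissible, and we claim that $2$ is. As $\Var_If^+\le2V_I+2\tilde V_I$, we have $[f^+]^{2p}\lesssim J(h)$. So for admissible $a$, \eqref{eq:nik} gives
\begin{equation}\label{eq:besov}
 \|\Delta_h^2T\|_{L^{2p}}\lesssim h^t,\quad\text{i.e.}\quad T\in B^t_{2p,\infty},\qquad t=\frac{q-1+a}{2p}<2 .
\end{equation}

If $a<2-m$, then $t<1$. Thus $\int V_I^p\dd b\lesssim\ell^{q-1+a}$ and $e(r)\lesssim r^a$; for $a=0$ the latter is just finite energy. If the braces are present, then $m>0$, and they are $O(h^{2t})$ with $2t\ge a+m/p$. So \eqref{eq:J} raises $a$ by a fixed amount. After finitely many steps, either $2$ or some $a>2-m$ is admissible.

In the second case $T\in W^{1,2p}$. Then $e(r)\lesssim r^{2-m}$, the braces are $O(h^2)$, and we may take $\theta=1-\frac1{2p}>\frac12$. By \eqref{eq:J}, either $2$ or some $a>3-m$ is admissible. In the latter case $T$ is Lipschitz by \eqref{eq:besov}, and \eqref{eq:J} with $\theta=1$ proves the claim.

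Now \eqref{eq:L2} gives $\|f^+\|_{L^2}\lesssim h$, so $T\in H^1$. Fatou's lemma bounds $\int\Var_Iv\dd\nu$. Finally, \eqref{eq:besov} with $a=2$ yields $T\in B^{\alpha/2}_{\infty,\infty}$.
\end{proof}

Since $\min(q,2p)>q-1$, there is now some $\eps_1>0$ with
\begin{equation}\label{eq:Vsmall}
 V_I^p\,\ell^{1-q}\lesssim\ell^{\eps_1}\qquad\text{for all }I.
\end{equation}
For a stationary knot it follows that
\begin{equation}\label{eq:tension}
 \sigma_r(x):=\int_{I\ni x,\ \ell>r}\frac{\mathrm d\nu}{\ell}-\mu(x)\ge\frac{\sigma_*}2\qquad\text{for all small }r.
\end{equation}
For $V_I>0$, that is, for $\nu$-almost every $I$, we define the symmetric form
\[
 Q_I(f,g)=\Cov_I(f,g)+\frac{2F''(V_I)}{F'(V_I)}\Cov_I(T,f)\Cov_I(T,g).
\]
It satisfies $\Var_If\le Q_I(f,f)\lesssim\Var_If$.

\begin{lemma}\label{lem:diff}
We have $\mu\in H^1$, and
\begin{equation}\label{eq:lin}
 \int Q_I(v,\varphi)\dd\nu=\int\ip{\mu v+\mu'T+c',\varphi}
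\end{equation}
for all $\varphi=\eta v+\psi$ with smooth scalar $\eta$ and smooth $\R^n$-valued $\psi$.
\end{lemma}

\begin{proof}
Since $\partial_bV_I=2\Cov_I(T,v)$, the derivatives $\partial_bF(V_I)$ and $\partial_bG(V_I)$ are bounded by $CV_I^{p/2}(V_I^{p-1}\Var_Iv)^{1/2}$. The inequalities of Minkowski and Cauchy--Schwarz together with \eqref{eq:Vsmall} give
\[
 \|\mu'\|_{L^2}^2\lesssim\int_0^{1/2}\sup_bV_I^p\,\ell^{-q}\dd\ell\cdot\int\Var_Iv\dd\nu<\infty .
\]
For smooth $\varphi$,
\[
 \partial_b\big(F'(V_I)\Cov_I(T,\varphi)\big)=F'(V_I)\big(Q_I(v,\varphi)+\Cov_I(T,\varphi')\big).
\]
Where $V_I=0$ the derivative vanishes, since $V_I^{1/2}$ is Lipschitz in $b$ and $p>1$. Integrating and using \eqref{eq:EL} for $\varphi'$, we get \eqref{eq:lin}. As in Proposition~\ref{prop:EL}, it extends to $\varphi_h=\eta\,\Delta_hT/h+\psi$. These functions converge to $\varphi$ in $L^2$. Furthermore $\int\Var_I\varphi_h\dd\nu$ stays bounded, because $J(h)\lesssim h^2$,
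\[
 \Var_I(\eta f)\lesssim\Var_If+\ell^2(|f|^2)_I,\qquad\text{and}\qquad\ell^2V_I^{p-1}\le\ell^{2p}+V_I^p .
\]
We conclude by weak convergence.
\end{proof}

\section{Continuity of the curvature}\label{sec:C2}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:C2}
There is a set $\Sigma$, empty if $d\le0$ and $\mathscr H^d$-null otherwise, such that for each $x_0\notin\Sigma$ at least one of the following holds:
\begin{enumerate}
\item[(a)] $v$ is H\"older continuous in a neighbourhood of $x_0$ that does not meet $\Sigma$;
\item[(b)] $0\le m\le1$, and $T$ is differentiable at $x_0$ with $T'(x_0)=0$.
\end{enumerate}
If $d\le0$, then $T\in C^1$.
\end{proposition}

For $m>1$ this is contained in Proposition~\ref{prop:H2}, so let $m\le1$. We measure the curvature on $I$ by $k_I=\sqrt{12V_I}/\ell$. Then $\mathrm d\nu\approx k_I^{2p-2}\ell^{-1-m}\dd I$. For a given centre $x$, which we mostly suppress, put
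\[
 D(r)=\int_{I\subset B_r}\Var_Iv\dd\nu,\qquad\Theta(r)=\big(r^{m-1}D(r)\big)^{1/2},\qquad K_r=k_{B_r}+\Theta(2r)^{1/p}.
\]
By Poincar\'e's inequality,
\begin{equation}\label{eq:k1}
 \big|k_I-|e|\big|\lesssim(|v-e|^2)_I^{1/2}\qquad\text{for all }e\in\R^n .
\end{equation}
Taking $e=v_{I'}$ and using \eqref{eq:mono}, we find
\begin{equation}\label{eq:k2}
 |k_I^p-k_{I'}^p|\lesssim k_{I'}^{p-1}(\Var_{I'}v)^{1/2}\qquad\text{if }I\subset I',\ |I'|\le2|I|.
\end{equation}
Integrating \eqref{eq:mono} over all intervals between $I$ and $2I$, we also get
\begin{equation}\label{eq:k3}
 k_I^{2p-2}\Var_Iv\lesssim\ell^{m-1}D(r)\qquad\text{if }2I\subset B_r,\ \ell\le\tfrac14 .
\end{equation}

\begin{lemma}\label{lem:short}
For small $r$, $I\subset B_r$, $\delta\le2$ and $f\in L^2$ we have
\begin{gather}
 |k_I^p-k_{B_r}^p|\lesssim\Theta(2r)\,(r/\ell)^{3/4-m/2},\label{eq:k4}\\
 \int_{I\subset B_r,\ \ell\le\delta r}(\ell/r)^2(|f|^2)_I\dd\nu\lesssim\delta^{1/2}r^{-m}K_r^{2p-2}\int_{B_r}|f|^2 .\label{eq:k5}
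\end{gather}
Let $\eta\in C_c^\infty(B_{2r},[0,1])$ satisfy $\eta=1$ on $B_r$ and $|\eta'|\le2/r$. Then for all $e\in\R^n$
\begin{equation}\label{eq:cacc}
 \int_{\ell\le4r}Q_I\big(v,\eta^2(v-e)\big)\dd\nu\ge\tfrac12D(r)-Cr^{-m}K_{6r}^{2p-2}\int_{B_{6r}}|v-e|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Join $I$ to $B_r$ by an increasing chain of intervals whose lengths double, except possibly in the last step. Summing \eqref{eq:k2} and \eqref{eq:k3} along this chain gives \eqref{eq:k4}. Hence $k_I^{2p-2}\lesssim K_r^{2p-2}(r/\ell)^{3/2-m}$, and \eqref{eq:k5} follows by Fubini's theorem. Finally, let $f=v-e$ and $\bar\eta=\max_I\eta$. On $I$ we have $|\eta^2-\bar\eta^2|\lesssim\bar\eta\ell/r$, so
\[
 Q_I(v,\eta^2f)\ge\tfrac12\bar\eta^2\Var_Iv-C(\ell/r)^2(|f|^2)_I .
\]
Integrate this over the intervals with $\ell\le4r$ that meet $B_{2r}$, and apply \eqref{eq:k5}.
\end{proof}

For $m<0$ the zero-order term \eqref{eq:tension} dominates. In this case we put $a=-m/(2p-2)=(1-d)/2$ and
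\[
 Y(r)=(|v|^2)_{B_r}+D(r)/r,\qquad y(r)=r^aY(r)^{1/2}.
\]

\begin{lemma}\label{lem:neg}
Let $m<0$, and suppose that $y(r)\to0$ as $r\to0$ for the centre $x_0$. Then $Y$ is uniformly bounded for centres near $x_0$, and $v$ is H\"older continuous near $x_0$.
\end{lemma}

\begin{proof}
We have $Q_I(v,\varphi)=(\ip{v-g^I,\varphi})_I$, where
\[
 g^I(z)=v_I-\frac{2F''(V_I)}{F'(V_I)}\Cov_I(T,v)\,\big(T(z)-T_I\big).
\]
Since $p>\frac32$, we have $k_I^{2p-2}|g^I|\lesssim(|v|^2)_I^{p-1/2}$ on $I$. Test \eqref{eq:lin} with $\eta^2v$. As $c'=0$ and $\ip{T,v}=0$,
\[
 \int_{\ell\le4r}Q_I(v,\eta^2v)\dd\nu+\int\sigma_{4r}\eta^2|v|^2=\int\eta^2(z)\Big\langle v(z),\int_{I\ni z,\ \ell>4r}g^I(z)\frac{\mathrm d\nu}\ell\Big\rangle\dd z .
\]
The inner integral is bounded by a multiple of
\[
 \sum_RR^{-m}Y(R)^{p-1/2}=\sum_RR^{-a}y(R)^{2p-1},
\]
where $R=2^jr$ runs through $[2r,2]$. Also $r^{-m}K_{6r}^{2p-2}\lesssim y(16r)^{2p-2}+y(16r)^{2-2/p}$. Now \eqref{eq:tension}, \eqref{eq:cacc} and Young's inequality give, for small $r$ and every centre,
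\begin{equation}\label{eq:rec}
 y(r)\lesssim\sum_R(r/R)^a\big(y(R)^{2-1/p}+y(R)^{2p-1}\big).
\end{equation}

Let $\beta=a/(2p)$ and let $\eps$ be small. By assumption there is a small $r_0$ such that
\[
 y(R)\le\eps(R/r_0)^\beta
\]
for all $R\in[r_0,2]$ and all centres in $B_{r_0}(x_0)$. If this bound holds for $R\ge2r$, where $r\le r_0$, then \eqref{eq:rec} gives $y(r)\le C(\eps(r/r_0)^\beta)^{2-1/p}\le\eps(r/r_0)^\beta$. By induction it holds for all $R\in(0,2]$. Next, \eqref{eq:rec} turns a bound $y\lesssim r^{\beta'}$ into $y\lesssim r^{\min\{a,(2-1/p)\beta'\}}$, provided the two exponents differ. After finitely many steps $y\lesssim r^a$. Thus $Y$, and with it $v$, is bounded near $x_0$.

Near $x_0$ all integrals now converge absolutely, and \eqref{eq:lin} reads
\[
 \sigma_0(z)v(z)=\int_{I\ni z}g^I(z)\frac{\mathrm d\nu}\ell+\mu'(z)T(z)\qquad\text{for a.e. }z.
\]
In this integral and in $\sigma_0+\mu$, the part with $\ell\le\delta$ is $O(\delta^{-m})$, and the rest has Lipschitz constant $O(\delta^{-C})$. So both are H\"older continuous, as is $\mu$. Projecting onto $T(z)^\perp$ and dividing by $\sigma_0\ge\sigma_*/2$ finishes the proof.
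\end{proof}

For $0\le m\le1$ we linearize around a curve of constant curvature. Fix $\beta=m/16$ if $m>0$, and $\beta=1/16$ if $m=0$.

\begin{lemma}\label{lem:decay}
Let $0\le m\le1$ and $\kappa_0>0$. There is $\eps_0>0$ with the following property. If $\eps\le\eps_0$ and, for some centre and some radius $r$,
\begin{equation}\label{eq:hyp}
 \kappa:=k_{B_r}\ge\kappa_0,\qquad r^\beta\le\eps,\qquad\Theta(R)\le\eps\kappa^p(R/r)^\beta\quad\text{for }r\le R\le1,
\end{equation}
then $\Theta(r)\le\eps\kappa^p/10$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence of centres $x$, radii $r$ and numbers $\eps\to0$. We omit the index, pass to subsequences freely, and rotate so that $T(x)=e_1$.

\emph{Step 1: rescaling.} We use the variable $z$ for the point $x+rz$, and from now on intervals and their lengths refer to this variable. The symbols $v$, $\mu'$, $c'$ still denote the original derivatives, and $\bar v$ is the mean of $v$ over $B_1$. Put
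\[
 w=\frac{v-\bar v}{\eps\kappa},\qquad\tilde k_I=\frac{k_I}\kappa,\qquad\tilde\nu=r^{m-1}\kappa^{2-2p}\nu,\qquad\tilde D(\rho)=\int_{I\subset B_\rho}\Var_Iw\dd\tilde\nu .
\]
Then $\mathrm d\tilde\nu\approx\tilde k_I^{2p-2}\ell^{-1-m}\dd I$ for $\ell<1/(2r)$. Moreover $\tilde D(1)>\frac1{100}$, and $\tilde D(\rho)\le\rho^{1-m+2\beta}$ for $1\le\rho\le1/r$.

By \eqref{eq:k4}, $\tilde k_I\to1$ locally uniformly in $(b,\ell)\in\R\times(0,\infty)$. So \eqref{eq:k3} and telescoping give
\begin{equation}\label{eq:growth}
 \limsup\,(|w|^2)_{B_\rho}\le C\rho^{2\beta}\qquad\text{for all }\rho\ge1 .
\end{equation}
By \eqref{eq:k1}, $v/\kappa$ converges in $L^2_{\rm loc}$ to a unit vector $e$.

In what follows constants may depend on $\kappa_0$ and on a fixed $\rho\ge1$. From \eqref{eq:k2}, \eqref{eq:k3} and \eqref{eq:hyp} we get
\begin{equation}\label{eq:large}
 \tilde k_I^p+\tilde k_I^{p-1}(\Var_Iw)^{1/2}\lesssim\ell^\beta\qquad\text{if $\ell\ge1$ and $I$ meets $B_{2\rho}$}.
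\end{equation}
For $\ell\approx1/r$, where \eqref{eq:k3} need not apply, this follows from $v\in L^2$ and $r^\beta\le\eps$.

On $B_{2\rho}$ we have $|T-e_1|\lesssim\kappa r$, and $\kappa r\lesssim r^{1/2}$ because $v\in L^2$. As $v\perp T$, any weighted mean $\hat v$ of $v$ over $B_{2\rho}$ with bounded density satisfies $|\ip{T,\hat v}|\lesssim\kappa^2r$ on $B_{2\rho}$. In particular $e\perp e_1$, and $\ip{e_1,w}\to0$ in $L^2_{\rm loc}$.

\emph{Step 2: lower-order terms and long intervals.} Let $\varphi$ be a test function for \eqref{eq:lin} that is supported in $B_{2\rho}$ and satisfies
\begin{equation}\label{eq:test}
 \int\varphi=0,\qquad\|\varphi\|_{L^2}\lesssim1,\qquad|\ip{T,\varphi}|\lesssim\kappa r/\eps .
\end{equation}
Since $\mu\in H^1$, its oscillation on $B_{2\rho}$ is $O(r^{1/2})$, and $\int_{B_{2\rho}}|\mu'|\dd z\lesssim r^{-1/2}$. Therefore
\begin{equation}\label{eq:rhs}
\begin{split}
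 \int Q_I(w,\varphi)\dd\tilde\nu&=\frac{r^m}{\eps\kappa^{2p-1}}\int\ip{\mu v+\mu'T+c',\varphi}\dd z\\
 &=O(r^m\|\varphi\|_{L^2})+o(1).
\end{split}
\end{equation}
Indeed, the terms $\mu\bar v$ and $\mu'T$ contribute $O(r^{1/2}\eps^{-2})$. The term $c'$ occurs only for $m>0$ and contributes $O(r^m/\eps)$.

We claim that for $L\ge4\rho$
\begin{equation}\label{eq:tail}
 \int_{\ell>L}Q_I(w,\varphi)\dd\tilde\nu=\Lambda_L\int\ip{w,\varphi}+O(L^{-1/8}\|\varphi\|_{L^2}),\qquad\Lambda_L=\int_{I\supset B_{2\rho},\ \ell>L}\frac{\mathrm d\tilde\nu}\ell .
\end{equation}
Consider first intervals with an endpoint in $B_{2\rho}$. For each $\ell$ the corresponding $b$ form a set of bounded measure, and $|Q_I(w,\varphi)|\lesssim(\Var_Iw)^{1/2}\ell^{-1/2}\|\varphi\|_{L^2}$. By \eqref{eq:large} they contribute at most $C\|\varphi\|_{L^2}\int_L^\infty\ell^{2\beta-3/2}\dd\ell$.

For $I\supset B_{2\rho}$ we have $\Cov_I(w,\varphi)=\ell^{-1}\int\ip{w,\varphi}$, which gives the main term. Also $|\Cov_I(T,\varphi)|\lesssim\ell^{-1}V_{B_{2\rho}}^{1/2}\|\varphi\|_{L^2}$. So the second summand of $Q_I$ is at most $C(\Var_Iw)^{1/2}\tilde k_I^{-1}\ell^{-2}\|\varphi\|_{L^2}$, and its integral is at most
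\[
 C\|\varphi\|_{L^2}\int_L^\infty\ell^{\beta-2-m}\sup_b\tilde k_I^{p-2}\dd\ell .
\]
Here $\tilde k_I^{p-2}\lesssim\ell^{3(1+m)/4}$. For $p\ge2$ this follows from \eqref{eq:large}. For $p<2$ use $\tilde k_I\gtrsim\ell^{-3/2}$, which follows from \eqref{eq:mono}, together with $2-p\le(1+m)/2$. This proves \eqref{eq:tail}.

\emph{Step 3: energy estimate.} Let $\eta$ be a cutoff between $B_\rho$ and $B_{2\rho}$ as in Lemma~\ref{lem:short}, and let $\hat w=\int\eta^2w/\int\eta^2$. By Step 1, $\varphi=\eta^2(w-\hat w)$ satisfies \eqref{eq:test}. Combining \eqref{eq:cacc}, \eqref{eq:growth}, \eqref{eq:rhs} and \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:cacc2}
 \tilde D(\rho)+\Lambda_{4\rho}\int\eta^2|w-\hat w|^2\lesssim(\Var_{B_{6\rho}}w)^{1/2}+o(1).
\end{equation}
With $\rho=1$ this contradicts $\tilde D(1)>\frac1{100}$ as soon as we know that $\Var_{B_6}w\to0$. If $m=0$, then $\Lambda_{4\rho}\to\infty$ because $\tilde k_I\to1$. In that case \eqref{eq:cacc2} with $\rho=6$ gives what we need.

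\emph{Step 4: the case $m>0$.} Divide $B_\rho$ into intervals $I'$ of small length $\delta$. Arguing as for \eqref{eq:k3}, we find $\limsup\sum_{I'}\int_{I'}|w-w_{I'}|^2\lesssim\delta^m$. Hence $w\to w_\infty$ strongly in $L^2_{\rm loc}$, and $w_\infty\perp e_1$.

Let $\psi\in C_c^\infty(\R,e_1^\perp)$ have mean zero. It satisfies \eqref{eq:test}, so $\int Q_I(w,\psi)\dd\tilde\nu\to0$. The intervals with $\ell<\delta$ contribute $O(\delta^{1/4})$ by Cauchy--Schwarz and \eqref{eq:k5}. Those with $\ell>1/\delta$ contribute $O(\delta^{m-2\beta}+\delta^{1/8})$ by \eqref{eq:large} and \eqref{eq:tail}. For the remaining ones $V_I\to0$ and $(T-T_I)/V_I^{1/2}\to\zeta^Ie$, where $\zeta^I$ is the increasing affine function with mean $0$ and variance $1$ on $I$. Thus
\[
 \lim_{\delta\to0}\int_{\delta<\ell<1/\delta}\Big(\Cov_I(w_\infty,\psi)+2(p-1)\Cov_I(\zeta^Ie,w_\infty)\Cov_I(\zeta^Ie,\psi)\Big)\frac{\mathrm dI}{\ell^{1+m}}=0,
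\]
where $b$ now ranges over $\R$.

The integral equals $\int\ip{w_\infty,L_\delta\psi}$ for a Fourier multiplier $L_\delta$. By scaling, its symbol is bounded by $C|\xi|^m$ and tends to $A|\xi|^m$, where $A=a_1\mathrm{Id}+a_2\,e\otimes e$ with $a_1,a_2>0$. Moreover $|L_\delta\psi(z)|\lesssim(1+|z|)^{-1-m}$ uniformly in $\delta$. In view of \eqref{eq:growth} and $\beta<m$, we get
\[
 \int Aw_\infty\,(-\Delta)^{m/2}\chi'=0
\]
for all $\chi\in C_c^\infty(\R)$, and by density for all Schwartz functions $\chi$. So the Fourier transform of $w_\infty$ is supported at the origin, and $w_\infty$ is a polynomial. By \eqref{eq:growth} it is constant. Hence $\Var_{B_6}w\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C2}]
Let $\mathcal D(B_r)=D(r)$ if $m\ge0$, and $\mathcal D(B_r)=D(r)+\int_{B_r}|v|^2$ if $m<0$. Define
\[
 \Sigma=\Big\{x:\limsup_{r\to0}r^{-d}\mathcal D(B_r(x))>0\Big\}.
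\]
This set is empty if $d\le0$. Otherwise consider the points where the upper limit exceeds some $\eps>0$. By Vitali's lemma they are covered by intervals $B_{5r_i}(x_i)$ with $r_i<\delta$, where the $B_{r_i}(x_i)$ are disjoint and $\eps\sum r_i^d\le\sum\mathcal D(B_{r_i}(x_i))$. The last sum tends to $0$ with $\delta$. Indeed, $\int_{\ell\le2\delta}\Var_Iv\dd\nu\to0$, and for $m<0$ we have $d<1$ and $\sum r_i\lesssim\delta^{1-d}/\eps$. Thus $\mathscr H^d(\Sigma)=0$. For $m<0$, Lemma~\ref{lem:neg} now completes the proof.

Let $0\le m\le1$. Suppose that \eqref{eq:hyp} holds at a radius $r_0$, with $\eps$ small in terms of $\kappa_0$. We claim that for all $r\le r_0$
\begin{equation}\label{eq:iter}
 \Theta(r)\le\eps\kappa^p(r/r_0)^\beta,\qquad|k_{B_r}^p-\kappa^p|\le\kappa^p/2 .
\end{equation}
Assume the first bound for all radii in $[r,r_0]$. Then the second holds at $r$ by \eqref{eq:k2} and \eqref{eq:k3}. So Lemma~\ref{lem:decay} applies at $r$, with $\kappa_0/2$ and $2\eps(r/r_0)^\beta$ in place of $\kappa_0$ and $\eps$. It gives $\Theta(r)\le\frac3{10}\eps\kappa^p(r/r_0)^\beta$. Since $\Theta\le\sqrt2\,\Theta(r)$ on $[r/2,r]$, the first bound extends to this range, and \eqref{eq:iter} follows by induction. By \eqref{eq:k3} it implies
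\[
 \Var_{B_r}v\lesssim\kappa^2(r/r_0)^{2\beta}.
\]

Now let $x_0\notin\Sigma$, so that $\Theta(r)\to0$ at $x_0$. If $\limsup_{r\to0}k_{B_r(x_0)}>0$, then \eqref{eq:hyp} holds for a suitable $r_0$ and all centres near $x_0$. Campanato's theorem and \eqref{eq:iter} then give (a). Otherwise $K_r\to0$. By \eqref{eq:k4} we have $V_I^{1/2}\lesssim rK_r(\ell/r)^{1/4}$ for $I\subset B_r$. So the oscillation of $T$ on $B_r$ is $O(rK_r)=o(r)$, which is (b).

It remains to show that for $m=1$ the function $v=T'$ is continuous at points $x_0$ with $k_{B_r(x_0)}\to0$. Let $\kappa_0>0$. Since $\Theta(r)\to0$ uniformly in the centre, there is $r_1>0$ such that \eqref{eq:iter} applies whenever $r_0\le r_1$ and $k_{B_{r_0}(x)}\ge\kappa_0$. Choose $r\le r_1$ such that $k_{B_r(x)}<\kappa_0$ for all $x$ near $x_0$. If $|v(x)|>2\kappa_0$ for such an $x$, then $k_{B_{r_0}(x)}=\kappa_0$ for some $r_0<r$. But then \eqref{eq:iter} gives $|v(x)|\le2\kappa_0$, a contradiction.
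\end{proof}

\section{Smoothness of stationary points}\label{sec:smooth}

In this section $\gamma$ is stationary, and we prove Theorems~\ref{thm:all} and~\ref{thm:main}. Call $x_0$ \emph{good} if $v\in C^{0,\beta}$ near $x_0$ for some $\beta>0$ and, in addition, either $v(x_0)\ne0$, or $m<0$ and $p\in\N$.

\begin{proposition}\label{prop:smooth}
Let $x_0$ be good. If $x_0+\frac12$ is good, or if $\gamma$ is $C^\infty$ near $x_0+\frac12$, then $\gamma$ is $C^\infty$ near $x_0$. If all points are good, then $\gamma$ is analytic.
\end{proposition}

We separate short from long intervals. For a map $S$, let $\mu_\delta(S)$ be the part of $\mu+\lambda/4$ coming from $\ell\le\delta$, with $\Var_IS$ in place of $V_I$. Put
\[
 \mathcal N_\delta(S)\varphi=\int_{\ell\le\delta}F'(\Var_IS)\Cov_I(S,\varphi)\,\ell^{-q}\dd I-\int\mu_\delta(S)\ip{S,\varphi}.
\]
For $\delta\le\frac14$, equation \eqref{eq:EL} becomes
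\begin{equation}\label{eq:split}
 \mathcal N_\delta(T)\varphi+\int\ip{\omega_\delta T-W_\delta,\varphi}=0,
\end{equation}
where $\omega_\delta=\sigma_\delta+\mu_\delta(T)\ge\sigma_*$ and $W_\delta(x)=c+\int_{I\ni x,\,\ell>\delta}T_I\dd\nu/\ell$.

Let $\pi_If=(f-f_I)(b+\ell\,\cdot)\in L^2((0,1),\R^n)$. With $\zeta=\pi_IS/\ell$ we have
\[
 F'(\Var_IS)\,\ell^{-q}\,\pi_IS=\ell^{-m}\mathcal A_\ell(\zeta),\qquad\mathcal A_\ell(\zeta)=\ell^{2-2p}F'(\ell^2\|\zeta\|^2)\,\zeta .
\]
Likewise $F(\Var_IS)\ell^{-q}=\ell^{1-m}\mathcal F_\ell(\zeta)$ and $G(\Var_IS)\ell^{-q}=\ell^{1-m}\mathcal G_\ell(\zeta)$. The function $t^{-p}F(t)$ is analytic for $t<1$. Hence $\mathcal A_\ell$, $\mathcal F_\ell$, $\mathcal G_\ell$ are analytic, with bounds independent of $\ell$, on bounded sets on which $\ell\|\zeta\|$ stays below $1$ and, unless $p\in\N$, $\|\zeta\|$ stays away from $0$.

\begin{lemma}\label{lem:step}
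Let $x_0$ be good and $s_0\in\N$. There is $\eps'=\eps'(s_0,\beta,\alpha,p)>0$ with the following property. If $1\le s\le s_0$ and $T\in H^s$ near $x_0$ and near $x_0+\frac12$, then $T\in H^{s+\eps'}$ near $x_0$.
\end{lemma}

\begin{proof}
Let $B$ be a sufficiently small interval centred at $x_0$, and let $\delta$ be small.

\emph{Step 1: long intervals.} We claim that for some $N_0=N_0(s_0,\alpha,p)\ge1$
\begin{equation}\label{eq:long}
 \|\omega_\delta\|_{H^{s+1}(2B)}+\|W_\delta\|_{H^{s+1}(2B)}\lesssim\delta^{-N_0}.
\end{equation}
Consider functions of the form
\[
 \Psi_g(x)=\int_\delta^{1/2}g\big(\gamma(x+\ell)-\gamma(x),\ell\big)\dd\ell,
\]
where $g$ is smooth and each of its derivatives is bounded by a power of $1/\delta$. Substituting $y=x+\ell$, we find
\[
 \Psi_g'=\Big[g(\Delta_\ell\gamma,\ell)\Big]_{\ell=\delta}^{\ell=1/2}-\sum_iT^i\,\Psi_{\partial_ig}-\Psi_{\partial_\ell g}.
\]
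The boundary terms lie in $H^s(2B)$; this is where the antipode enters. So if all such functions lie in $H^t(2B)$, where $0\le t\le s$, then they lie in $H^{t+1}(2B)$. By induction they lie in $H^{s+1}(2B)$, with norms bounded by powers of $1/\delta$. The same holds with $x-\ell$ in place of $x+\ell$.

Now
\[
 \partial_x\int_{I\ni x,\ \ell>\delta}f(I)\dd I=\int_\delta^{1/2}\big(f([x,x+\ell])-f([x-\ell,x])\big)\dd\ell .
\]
Thus each term of $\omega_\delta$ and $W_\delta$, or its derivative, is a sum of functions of the above form. Indeed, $F$ is smooth if $p\in\N$. If $v(x_0)\ne0$, then $V_I\gtrsim\delta^3$ for all intervals involved, so we can cut $F$ off near $0$. This proves \eqref{eq:long}.

\emph{Step 2: linearization.} Let $M_r$ be mollification at scale $r$ by a smooth compactly supported kernel whose moments of orders $1,\dots,s_0+1$ vanish. Put $S=M_rT$, $w=T-S$, $\delta=r^{1/(2N_0)}$ and
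\[
 \tn f^2=\|f\|_{L^2(B)}^2+\int_{I\subset B,\ \ell\le\delta}\Var_If\,\frac{\mathrm dI}{\ell^{1+m}} .
\]
From $\|w\|_{L^2(B)}+r\|w'\|_{L^2(B)}\lesssim r^s$ we get
\[
 \tn w^2\lesssim r^{2s-m_+}|\log r|,\qquad m_+=\max(m,0).
\]
For $I\subset B$ with $\ell\le\delta$ define
\[
 A_I=\int_0^1\mathcal A_\ell'\big(\pi_I(S+tw)/\ell\big)\dd t,\qquad P(f,g)=\int_{\ell\le\delta}\ip{A_I\pi_If,\pi_Ig}_{L^2}\frac{\mathrm dI}{\ell^{1+m}} .
\]
The operators $A_I$ are symmetric, nonnegative and uniformly bounded, and $\|A_{I+h}-A_I\|\lesssim|h|^\beta$. They are uniformly positive if $v(x_0)\ne0$, in particular if $m>0$.

Fix a cutoff $\eta$ supported in $\frac12B$ with $\eta=1$ near $x_0$. For $\varphi$ supported in $\frac34B$, equation \eqref{eq:split} reads
\begin{equation}\label{eq:para}
 P(w,\varphi)+\int\omega_\delta\ip{w,\varphi}=\int\ip{f,\varphi}-\mathcal S(\varphi),
\end{equation}
where
\begin{align*}
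 f&=\mu_\delta(T)T-\mu_\delta(S)S-(\omega_\delta-M_r\omega_\delta)S+W_\delta-M_rW_\delta,\\
 \mathcal S(\varphi)&=\mathcal N_\delta(S)\varphi+\int\ip{(M_r\omega_\delta)S-M_rW_\delta,\varphi}.
\end{align*}
The Lipschitz continuity of $\mathcal F_\ell$ and $\mathcal G_\ell$, Cauchy--Schwarz in $\ell$, and \eqref{eq:long} give
\[
 \|f\|_{L^2(\frac34B)}\lesssim\delta^{1-m/2}\tn w+r^{s+1/2}.
\]
Since $|S^{(j+1)}|\lesssim r^{-j}$ for all $j\ge0$, moving the differences off the test function gives
\[
 |\mathcal S(\Delta_{-h}^N\psi)|\le C_N\,r^{-1/2}(h/r)^N\tn\psi
\]
for $\psi$ supported in $\frac12B$ and $0<h\le r$, with $r$ small.

\emph{Step 3: the gain.} Let $h=r^{1+\eps}$ and $N\ge(s_0+1)/\eps$, where $\eps\in(0,1)$ is fixed below. Put $z=\Delta_h^Nw$ and test \eqref{eq:para} with $\varphi=\Delta_{-h}^N(\eta^2z)$. Moving the differences onto $w$ on the left-hand side causes an error $O((r^\beta+r^{1/2})\tn w^2)$, by the continuity of $A_I$ and $\omega_\delta$. For $j=1,2$ we have $\|\pi_I(\eta^jz)-\eta(b)^j\pi_Iz\|\lesssim\ell(|z|^2)_I^{1/2}$. So replacing $P(z,\eta^2z)$ by $P(\eta z,\eta z)$ causes an error $O(\delta^{1-m/2}\tn w^2)$. Altogether
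\begin{align*}
 P(\eta z,\eta z)+\sigma_*\|\eta z\|_{L^2}^2&\lesssim\big(r^\beta+r^{1/2}+\delta^{1-m/2}\big)\tn w^2+r^{s+1/2}\tn w\\
 &\lesssim r^{2s-m_++4\eps'}
\end{align*}
for some $\eps'\in(0,\frac18)$ that depends only on $\beta$, $m$ and $N_0$.

If $m>0$, the argument for \eqref{eq:nik} gives $\|\Delta_h(\eta z)\|_{L^2}^2\lesssim h^mP(\eta z,\eta z)$. Furthermore $|\Delta_h^{N+1}S|\lesssim r^{s+1}$. In all cases we obtain, on a fixed neighbourhood of $x_0$,
\[
 \|\Delta_h^{N+1}T\|_{L^2}\lesssim r^{s+2\eps'}=h^{(s+2\eps')/(1+\eps)} .
\]
For $\eps=\eps'/(s_0+1)$ the exponent exceeds $s+\eps'$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Good points form an open set, and $\beta$ can be chosen locally constant. Apply Lemma~\ref{lem:step} repeatedly at all points of a small neighbourhood of $x_0$, and also at their antipodes if $x_0+\frac12$ is good. This gives the first claim.

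Now let all points be good, so that $T$ is smooth. Let $Z$ be the Hilbert space with norm
\[
 \|f\|_Z^2=\|f\|_{L^2}^2+\int\Var_If\,\ell^{-1-m}\dd I .
\]
For $m<0$ it coincides with $L^2$. Let $X$ and $X'$ consist of the distributions whose derivatives of order at most $4$ lie in $Z$ and in $Z^*$, respectively. Note that $X\subset C^3$. With $\mathcal N(S)=\mathcal N_{1/2}(S)+\frac\lambda4S$, our equation is $\mathcal N(T)=c$.

Unless $m<0$ and $p\in\N$, we have $\inf_Ik_I>0$. So in either case $\mathcal A_\ell$, $\mathcal F_\ell$, $\mathcal G_\ell$ extend to uniformly bounded holomorphic maps on complex balls of fixed radius around the points $\pi_IT/\ell$. For complex $S$ that are $C^1$-close to $T$, Cauchy's estimates give
\[
 \|\mathcal N^{(i)}(S)(f_1,\dots,f_i)\|_{Z^*}\le C_i\|f_1\|_Z\prod_{j\ge2}\|f_j\|_{C^1}.
\]
The map $\mathcal N$ commutes with translations. When we expand $\partial_x^j\mathcal N(S)$, $j\le4$, by the chain rule, at most one argument in each term carries more than two derivatives. Hence $\mathcal N$ is a bounded holomorphic map from a neighbourhood of $T$ in the complexification of $X$ to that of $X'$.

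Its derivative at $T$ has the quadratic form
\[
 \int Q_I(f,f)\dd\nu-\int\mu|f|^2-\int\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\mu_{1/2}(T+tf)\,\ip{T,f}.
\]
The last term and $\int G(V_I)|f_I|^2\ell^{-q}\dd I$ are compact forms on $Z$. Indeed, their parts with $\ell\le\delta$ have norm $O(\delta^{1-m/2})$, and the remaining parts have bounded kernels. By \eqref{eq:mu}, \eqref{eq:sign} and \eqref{eq:L2}, $\mathcal N'(T)$ is therefore coercive up to a compact form.

Let $\Pi$ be the projection onto the Fourier modes $|k|\le K$. For large $K$, the operator $\mathcal N'(T)+K\Pi$ is coercive, hence an isomorphism $Z\to Z^*$. Its conjugates under translations are $\mathcal N'(T(\cdot+h))+K\Pi$. They depend smoothly on $h$, and so do their inverses. It is thus also an isomorphism $X\to X'$. Finally,
\[
 (\mathcal N+K\Pi)\big(T(\cdot+h)\big)=c+K(\Pi T)(\cdot+h),
\]
and the right-hand side is analytic in $h$. By the analytic inverse function theorem, $h\mapsto T(\cdot+h)\in X$ is analytic near $0$. So $T$ is analytic.
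\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:all} and~\ref{thm:main}]
Take $\Sigma$ from Proposition~\ref{prop:C2}. By that proposition $\Omega$ is open and consists of good points. If $m<0$, then $\Sigma$ is closed, and if also $p\in\N$, all points outside $\Sigma$ are good. Note that $\alpha\le1$ implies $m<0$. So everything except smoothness on a dense set follows from Propositions~\ref{prop:H2}, \ref{prop:C2} and~\ref{prop:smooth}.

Outside $\overline\Omega$ we have $v=0$ almost everywhere, so $\gamma$ is locally a straight segment there. By Proposition~\ref{prop:smooth}, $\gamma$ is therefore smooth outside the closed nowhere dense set $\partial\Omega\cup(\partial\Omega+\frac12)$.
\end{proof}

\section{A knot of unbounded curvature}\label{sec:example}

Part (i) of Theorem~\ref{thm:sharp} is contained in Proposition~\ref{prop:C2}. In this section we prove part (ii). Thus $m=1-\tau\in(0,1)$ is fixed, $p\ge2$ is large, and $q=2p-\tau$.

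We first solve the leading-order equation. Let $\theta_0=(q-1)/(2p-1)\in(\frac23,1)$, $\theta\in[\theta_0,1]$ and $u(x)=|x|^\theta$ on $\R$. For $I=[x-t\ell,x+(1-t)\ell]$ and $x\ne0$ put
\[
 \Phi(x,t,\ell)=(\Var_Iu)^{p-1}\big(u(x)-u_I\big)\ell^{-q},\qquad g_\theta(x)=\int_0^\infty\!\!\int_0^1\partial_x\Phi\dd t\dd\ell .
\]

\begin{lemma}\label{lem:model}
If $p$ is large, there is $\theta\in(\theta_0,1)$ with $g_\theta\equiv0$.
\end{lemma}

\begin{proof}
We have
\[
 \ell^q\partial_x\Phi=(\Var_Iu)^{p-1}\big(u'(x)-u'_I\big)+2(p-1)(\Var_Iu)^{p-2}\Cov_I(u,u')\big(u(x)-u_I\big).
\]
Hence $|\partial_x\Phi(1,t,\ell)|\lesssim\ell^{-m}(1+\ell)^{-1}$ uniformly in $\theta$. So $g_\theta(1)$ is well defined and continuous in $\theta$. As $g_\theta$ is odd and homogeneous, it suffices to show that $g_{\theta_0}(1)>0>g_1(1)$.

For $\theta=\theta_0$, the function $\Phi$ is homogeneous of degree $-1$ in $(x,\ell)$. Thus $x\partial_x\Phi=-\partial_\ell(\ell\Phi)$. Now $\ell\Phi(1,t,\ell)=\Phi(1/\ell,t,1)$, and this is $O(\ell^{1-m})$ as $\ell\to0$. Therefore
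\[
 g_{\theta_0}(1)=\int_0^1(\Var_{[-t,1-t]}u)^{p-1}\,u_{[-t,1-t]}\dd t>0 .
\]

For $\theta=1$ put $j_I=(12\Var_Iu/\ell^2)^{p-1}\in[0,1]$. Writing the integral over $t$ as $\ell^{-1}\int_{x-\ell}^x\mathrm db$ before differentiating, we obtain
\[
 12^{p-1}g_1(1)=\int_0^\infty\bigg(\frac1\ell\int_{1-\ell}^1j_I\dd b-\frac12-j_{[1-\ell,1]}\frac{1-u_{[1-\ell,1]}}\ell\bigg)\frac{\mathrm d\ell}{\ell^{1+m}} .
\]
If $0$ is not an interior point of $I$, then $j_I=1$. Otherwise $j_I\to0$ as $p\to\infty$. So the bracket vanishes for $\ell\le1$, and by dominated convergence
\[
 \lim_{p\to\infty}12^{p-1}g_1(1)=\int_1^\infty\Big(\frac1\ell-\frac12\Big)\frac{\mathrm d\ell}{\ell^{1+m}}=\frac{m-1}{2m(1+m)}<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Take $\theta$ from Lemma~\ref{lem:model} and a small $\delta>0$. Choose an embedded closed planar curve of length one that is smooth away from $x=0$ and has tangent $T=(\cos u,\sin u)$ on $[-2\delta,2\delta]$. Its curvature $\theta|x|^{\theta-1}$ is unbounded. Since $\theta>\theta_0$, we have $V_I^p\lesssim\ell^{2p\theta}\le\ell^{q-1+\theta}$, so the energy is finite.

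The right-hand side of \eqref{eq:var} equals $\int\ip{c,\psi'}$, where
\[
 c(x)=\int_0^{1/2}\!\!\int_0^1F'(V_I)\big(T(x)-T_I\big)\ell^{-q}\dd t\dd\ell-\mu(x)T(x).
\]
The integrand is $O(\ell^{(2p-1)\theta-q})$, so $c$ is continuous. As $m<1$, it is $C^1$ away from $0$. It therefore suffices to choose $\lambda$ so that $c'$ is bounded near $0$.

We have $\ip{c',T}=0$ away from $0$, by invariance under reparametrization. Indeed, let $\psi=\eta T$ with $\eta$ smooth and vanishing near $0$. The variation of the energy density $f(x,y)$ is then $\partial_x(\eta(x)f)+\partial_y(\eta(y)f)$, which has integral zero, and the variation of the length is $\int\eta'=0$.

It remains to consider the component along $N=(-\sin u,\cos u)$. Let $0<|x|\le\delta$ and $\ell\le\delta$. On $I$, the oscillation of $u$ is $O(\ell^\theta)$ and the mean of $|u'|$ is $O(\ell^{\theta-1})$. Further, $V_I$ is the mean of $1-\cos(u(y)-u(z))$ over $I^2$. Taylor expansion gives
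\begin{align*}
 \ip{T(x)-T_I,N(x)}&=u(x)-u_I+O(\ell^{3\theta}),&V_I&=(1+O(\ell^{2\theta}))\Var_Iu,\\
 \ip{T'(x)-T'_I,N(x)}&=u'(x)-u'_I+O(\ell^{3\theta-1}),&\partial_bV_I&=\partial_b\Var_Iu+O(\ell^{4\theta-1}).
\end{align*}
Let $c_0=\lim_{t\to0}t^{1-p}F'(t)$ and $R_I=F'(V_I)\mathbf 1_{\ell<1/2}-c_0(\Var_Iu)^{p-1}$. Then
\[
 \ell^{-q}\big\langle\partial_x\big[F'(V_I)(T(x)-T_I)\big],N(x)\big\rangle=c_0\,\partial_x\Phi+\ell^{-q}R_I\,u'(x)+O\big(\ell^{(2p+1)\theta-1-q}\big).
\]
The error is $O(\ell^{2\theta-2})$ and hence integrable. For $\ell>\delta$, all terms in $c'$ and $g_\theta$ that do not contain the factor $u'(x)$ have bounded integrals. Since $g_\theta=0$, we obtain
\[
 \ip{c'(x),N(x)}=A(x)u'(x)+O(1),\qquad A(x)=\int_{I\ni x,\ 0<\ell<\infty}\frac{R_I}{\ell^{q+1}}\dd I-\mu(x).
\]

For $\ell\le\delta$ we have $|R_I|+F(V_I)+G(V_I)+\ell\,|\partial_bF(V_I)|\lesssim\ell^{q-1+\theta}$. So the part of $A$ with $\ell\le\eps$ is $O(\eps^\theta)$, and the rest has Lipschitz constant $O(\eps^{\theta-1})$. Hence $A\in C^{0,\theta}$ near $0$. The number $\lambda$ enters $A$ only through the summand $\lambda/4$, so we can choose it such that $A(0)=0$. Then $A(x)u'(x)=O(|x|^{2\theta-1})$ is bounded, and $c$ is Lipschitz.
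\end{proof}

\appendix
\section{Results on function spaces}

We list the standard facts used above. They hold on $\R/\Z$ and, locally, on intervals. The first two lemmas can be found in \cite{RS,T}, the third in \cite{G}.

\begin{lemma}[Differences and embeddings]
Let $1\le r\le\infty$, $t>0$, and let $N>t$ be an integer. A function $f\in L^r$ belongs to $B^t_{r,\infty}$ if and only if $\|\Delta_h^Nf\|_{L^r}\le C|h|^t$. The space $B^t_{r,\infty}$ embeds into $B^{t-1/r}_{\infty,\infty}$, into $W^{1,r}$ if $t>1$, and into $H^s$ if $r=2$ and $s<t$. For $t\notin\N$, $B^t_{\infty,\infty}$ is the H\"older space of order $t$.
\end{lemma}

\begin{lemma}[Products and compositions]
Let $s\ge1$ and $0\le t\le s$. Then $\|fg\|_{H^t}\le C\|f\|_{H^s}\|g\|_{H^t}$. For smooth $g$ we have $\|g\circ f\|_{H^s}\le C(\|f\|_{H^s})\,\|g\|_{C^{\lceil s\rceil+1}}$.
\end{lemma}

\begin{lemma}[Campanato]
Let $0<\beta\le1$. If $\Var_If\le M^2|I|^{2\beta}$ for all subintervals $I$ of an interval $B$, then $f$ has a representative with $|f(x)-f(y)|\le C_\beta M|x-y|^\beta$ on $B$.
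\end{lemma}

\end{document}
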